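# SLE and the free field: Reconstruction rates and noise sensitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the coupling of SLE with the Gaussian free field, the curve is a function of the field. We show that this dependence is only logarithmic in the resolution. For every $\kappa>0$, any reconstruction of SLE$_\kappa$ (of its outer boundary if $\kappa>4$) from $N$ linear measurements of the field is macroscopically wrong with probability at least $c/\log N$. For a crossing event of flow lines, the optimal error is exactly of order $1/\log N$. An Ornstein–Uhlenbeck perturbation of duration $t$ changes this event with probability of order $t^{1/3}$, and its Wiener chaos expansion has mass of order $k^{-1/3}$ above degree $k$. These orders do not depend on $\kappa$.

## 0 Introduction

Under Temperley's bijection, a spanning tree can be read off a height function. Kenyon [10] asked whether this remains possible in the scaling limit. Dubédat [5] answered the question by showing that chordal SLE$_\kappa$, for each $\kappa>0$, is the strong solution of an equation driven by the free field. For $\kappa=4$, Schramm and Sheffield [15] proved that level lines of finite dimensional projections of the field converge to the curve in probability. Miller and Sheffield [13] developed the general theory of these *flow lines* and conjectured the same convergence for $\kappa<4$.

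These results give no rate. They leave open how much of the field is needed to find the curve, and how the curve reacts to errors in the field. For Brownian SDEs, the first question has a polynomial answer, going back to Clark and Cameron [3]. Likewise, for $\kappa\ne8$, $N$ values of the driving function determine SLE$_\kappa$ with polynomial accuracy [17]. The second question is that of noise sensitivity [2], settled for critical percolation by Garban, Pete and Schramm [8].

The answer for the free field is far from polynomial. Let $\gamma$ be chordal SLE$_\kappa$, or its outer boundary if $\kappa>4$. If $\hat\gamma$ is computed from any $N$ linear functionals of the field, then (Theorem 6.4)
$$\mathbb P\big(d(\gamma,\hat\gamma)>\delta\big)\ge \frac c{\log N},$$
with $c,\delta>0$ fixed. In particular the Schramm–Sheffield approximations converge at best logarithmically in mean, and the same limit applies to the approximations conjectured in [13].

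We obtain matching bounds for the indicator $f$ of a crossing event. For $\kappa=4$, it records how the level lines connect four boundary points with alternating boundary data. The best prediction of $f$ from $N$ measurements fails with probability $\asymp1/\log N$ (Theorem 6.3). If $\phi^t$ is a field with correlation $e^{-t}$ to $\phi$, and $f_j$ is the component of $f$ in the $j$-th chaos, then (Theorem 5.1)
$$\mathbb P\big(f(\phi)\neq f(\phi^t)\big)\asymp t^{1/3},\qquad \sum_{j\ge k}\|f_j\|_2^2\asymp k^{-1/3}.$$
For comparison, a half-space has exponent $1/2$. The upper bounds are proved for the crossing event only, and we do not obtain a matching upper bound for the whole curve. Measurements are always chosen before the field is seen.

The mechanism is the following. As in the uniqueness proof of [5], the event is decided by either of two commuting SLEs. A small disc can therefore matter only if both curves visit it. The two curves are exactly at the threshold for touching. The number of $\varepsilon$-discs visited by both has bounded mean, while its second moment is $O(\log(1/\varepsilon))$. A Gaussian analogue of Russo's formula converts these upper bounds into lower bounds on sensitivity.

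The closest earlier estimates concern proximity. Schramm and Zhou [16] showed that SLE$_4$ comes within $\varepsilon$ of a boundary interval with probability $\asymp1/\log(1/\varepsilon)$, and Wang and Wu [18] extended their analysis to SLE$_\kappa(\rho)$. Section 2 adapts their martingale method and the two-point argument of Lawler [11]; we give proofs because we need uniformity in the force point. Sharp four-arm estimates for simple conformal loop ensembles are in [7]. The dynamics of the field used below are studied, through their thick points, in [6].

Section 1 sets up the crossing problem. Section 2 studies one curve given the other, and Section 3 counts their contacts. Section 4 treats perturbations of the field. The noise exponent is computed in Section 5 and the reconstruction rate in Section 6. Section 7 lists some consequences.

## 1 Flow lines

### 1.1 Background

Let $\phi$ be the zero boundary free field in the unit disc $\mathbb D$. Its Cameron–Martin space is $\mathcal H=H^1_0(\mathbb D)$, with $\langle u,v\rangle=\frac1{2\pi}\int\nabla u\cdot\nabla v$. Until Section 6.3, fix $\kappa\in(0,4]$ and set
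$$\lambda=\pi/\sqrt\kappa,\qquad \chi=2/\sqrt\kappa-\sqrt\kappa/2,\qquad p=4/\kappa\ge1.$$
Under a conformal map $\psi$, a field $F$ transforms into $F\circ\psi-\chi\arg\psi'$. Loewner maps are denoted by $g_s$, and their driving function $W$ has martingale part $\sqrt\kappa B$. We use the following facts from [5] and [13, Theorems 1.1–1.3, Sections 3–5]; for (c) see also [4].

**(a) Coupling.** Consider a field in $\mathbb H$ with boundary data $\pm\lambda(1+\bar\rho(x))$ at $x\in\mathbb R_\pm$, where $\bar\rho(x)$ is the total weight of the force points between $0$ and $x$. It determines an SLE$_\kappa(\underline\rho)$, its flow line from $0$, which is continuous up to the continuation threshold. Given the curve up to a stopping time, the field in the uniformized remaining domain is a free field with data of the same form. Its conditional mean at $z$ is a local martingale with differential $2\operatorname{Im}(g_s(z)-W_s)^{-1}dB_s$. The bracket of this martingale is the decrease of the log conformal radius at $z$.

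**(b) Locality.** The curve stopped on leaving a relatively open neighbourhood $U$ of its starting point is a function of the field in $U$. Two such fields whose restrictions to $U$ have equivalent laws give the same function.

**(c) Boundary behaviour.** The curve avoids open intervals on which $\bar\rho\ge\frac\kappa2-2$ or $\bar\rho\le\frac\kappa2-4$. SLE$_\kappa(\frac\kappa2-2)$ is simple and transient, and meets $\mathbb R$ only at $0$.

We use the Koebe and Beurling estimates and extremal distance freely [9]. Constants $c,C$ are positive and may change from line to line.

### 1.2 A crossing problem

Mark $x_1=-i$, $x_2=-1$, $x_3=i$, $x_4=1$, and map $\mathbb D$ to $\mathbb H$ so that these points go to $0,-1,\infty,1$. Put weights $\frac\kappa2-4$ at $\pm1$, and add the corresponding mean $m$ to $\phi$. The flow line $\eta$ of $\phi+m$ from $x_1$ is a simple crosscut ending at $x_2$ or $x_4$. Define
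$$f(\phi)=\mathbf 1\{\eta\text{ ends at }x_2\}.$$
By reflection symmetry, $\mathbb Ef=\frac12$.

Since $\pi\chi=\lambda(2-\frac\kappa2)$, the map $z\mapsto-1/z$ of $\mathbb H$ preserves the boundary data up to the constant $\pi\chi$. So there is a *dual path* $\xi$ from $x_3$, defined from $\phi$ in the same way as $\eta$ after a half-turn of $\mathbb D$.

Condition on $\eta$, on the event $\{f=1\}$, and write $\mathbb P_\eta$ for the conditional law. Let $\Omega$ be the component of $\mathbb D\setminus\eta$ adjacent to $x_3$. Let $\psi:\mathbb H\to\Omega$ send $0,1,\infty$ to $x_3,x_2,x_4$, and put $A=\psi^{-1}(x_1)>1$. In these coordinates the field defining $\xi$ has data $-\lambda$, $\lambda$, $\lambda-\pi\chi$ on $\mathbb R_-$, $(0,1)$, $(1,\infty)$. Hence
$$\psi^{-1}(\xi)\ \text{ is an SLE}_\kappa(\tfrac\kappa2-2)\text{ with force point }1. \tag{1}$$
In particular $\xi$ avoids $\eta$ and ends at $x_4$. By reflection, $\xi$ ends at $x_2$ when $f=0$. Thus each of the two curves determines $f$.

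## 2 The dual path

In this section we work in the coordinates of (1), and still write $\xi$ for the curve in $\mathbb H$.

### 2.1 Martingales

For $u>0$ let $X^u=g_s(u)-W_s$, and let $Y=X^1$. Itô's formula gives
$$d\log X^u=\Big(2-\frac\kappa2\Big)\frac1{X^u}\Big(\frac1{X^u}-\frac1Y\Big)ds-\frac{\sqrt\kappa}{X^u}\,dB. \tag{2}$$
For $u\ge1$ put $\ell^u=\log(X^u/Y)$ and $q^u=1-Y/X^u$. Then
$$d\ell^u=-\Big(2-\frac\kappa2\Big)\frac{q^u(1-q^u)}{Y^2}\,ds+\sqrt\kappa\,\frac{q^u}Y\,dB. \tag{3}$$
So $\ell^u$ is a nonnegative local supermartingale. Its martingale part stays above $-\log u$, whence
$$\mathbb P_\eta\big([\ell^u]_\infty>x\big)\le (\log u)/\sqrt x. \tag{4}$$

For $1\le u<v$, let $\mathcal D_s(u,v)$ be the extremal distance in $\mathbb H\setminus\xi[0,s]$ from $[v,\infty)$ to the union of $[0,u]$ and the right side of $\xi[0,s]$. By conformal invariance,
$$\pi\mathcal D_s(u,v)\le\log(X^v_s/X^u_s)+C. \tag{5}$$

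**Lemma 2.1.** *For $n$ larger than a constant, $\mathbb P_\eta(\sup_s\mathcal D_s(u,v)\ge n)\le C\log(v/u)/n$.*

*Proof.* Let $\Psi(\ell)=\int_0^\ell(1-e^{-x})^{p-1}dx$. By (3), $\Psi(\ell^v)-\Psi(\ell^u)$ is a nonnegative local martingale. It starts at a value at most $\log(v/u)$. It is always at least $\log(X^v/X^u)-C$, because $\ell-\Psi(\ell)$ is bounded. Apply (5) and the maximal inequality. ∎

### 2.2 Hitting estimates

**Lemma 2.2.** *Uniformly in the position of the force point in $(0,\infty)$, for $0<u<v$,*
$$\mathbb P(\xi\text{ hits }B(u,r))\le \frac{Cr}u,\qquad \mathbb P(\xi\text{ hits }B(u,r)\text{ and }B(v,r'))\le\frac{Crr'}{u(v-u)}.$$

*Proof.* Write $X=X^u$ and $X^0=g_s(0^+)-W_s\le Y$. Set
$$J=1-X^0/X,\qquad \theta=\log\frac{u\,g_s'(u)}{X-X^0},\qquad\text{so that}\qquad d\theta=\frac{2J}{1-J}\,\frac{ds}{X^2}.$$
By Koebe's theorem, hitting $B(u,r)$ forces $\theta\ge\log(u/4r)$. We have $d\log(X-X^0)=-2\,ds/(XX^0)$. Using (2) and $1/Y\le1/X^0$, the drift of $\log J$ is at most $-2\,ds/X^2-\frac\kappa4d\theta$, and its bracket is $\kappa\,ds/X^2$. It follows that
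$$J^p,\qquad e^\theta J^p,\qquad \sqrt J+c\int J^{-1/2}d\theta$$
are local supermartingales.

We claim that, from a time at which $J=j$, the probability that $\theta$ increases by a further $1$ is at most $Cj^p$. For $k\ge1$, let stage $k$ run from the first time $J\ge2^{-k}$ to the first time $J\ge2^{1-k}$, except that stage $1$ never ends. Stage $k$ occurs with probability at most $(2^kj)^p$. From any time during this stage, the expected remaining increase of $\theta$ in it is at most $C2^{-k}$, by the third supermartingale. Iterating Markov's inequality, the increase exceeds $2^{-k/2}/3$ with conditional probability at most $C\exp(-c2^{k/2})$. As $\sum_{k\ge1}2^{-k/2}<3$, summing over $k$ proves the claim.

Apply the claim when $\theta$ reaches $\log(u/4r)-1$. The supermartingale $e^\theta J^p$ then gives the first estimate.

The first estimate and the Markov property have two consequences at a stopping time $\sigma$.

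(i) By Koebe's theorem, $B(v,r')$ is hit after $\sigma$ with probability at most $Cr'/\operatorname{dist}(v,\xi[0,\sigma])$.

(ii) Let $l=v-u$ and $r,b\le l/4$. If $\sigma$ is the hitting time of $B(v,b)$ and $B(u,r)$ has not yet been hit, then it is hit later with probability at most $Crb/l^2$.

For (ii), recall that a connected set of diameter $\rho$ attached to $x>0$ has Brownian excursion measure at least $c\min(1,\rho/x)$ to $\mathbb R_-$. So the probability is at most $C$ times the excursion measure from $B(u,r)$ to $\mathbb R_-$ and the left side of $\xi[0,\sigma]$. These excursions must meet $B(v,b)$. By domain monotonicity their measure is at most that of excursions between the two half-discs in $\mathbb H$, which is $O(rb/l^2)$.

For the second estimate we may assume $r,r'\le l/16$, since otherwise the first one suffices. Let $\Delta$ be the distance from $v$ to the curve when it first hits $B(u,r)$. By (i), the case $\Delta\ge l/8$ contributes $O(rr'/ul)$. For $b=2^kr'\le l/4$, the case $\Delta\in(b/2,b]$ (or $\Delta\le r'$ if $k=0$) contributes at most
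$$C\,\frac bv\cdot\frac{rb}{l^2}\cdot\frac{r'}b.$$
Summing over $k$ finishes the proof. ∎

### 2.3 The gap between the curves

**Lemma 2.3.** $\mathbb E[\log A;\,f=1]<\infty$.

*Proof.* Here we use the Loewner chain of $\eta$. Let $V^\pm=g_s(\pm1)$, $O=g_s(0^+)$, $D=V^+-V^-$ and $x=(V^+-W)/D$. In the time $\tau=\frac12\log(D/2)$, the process $x$ has generator
$$\tfrac\kappa2x(1-x)\partial_x^2+(\tfrac\kappa2-2)(1-2x)\partial_x,$$
and $f=1$ when it is absorbed at $1$. Its scale density is $(x(1-x))^{p-1}$, so $\mathbb P(f=1\mid\mathcal F_s)\le Cx_s$. The generator sends $-x\log x-(1-x)\log(1-x)$ to a function bounded above by $-\kappa/2$. Hence $\mathbb E\log D_T<\infty$, where $T$ is the terminal time.

The process $A_s=D/(V^+-O)$ increases from $2$, and tends to $A$ on $\{f=1\}$. Loewner's equation gives $x\,d\log A_s=x\,d\log D+dO/D$. Since $D\ge1+O$,
$$\mathbb E[\log(A/2);f=1]\le C\,\mathbb E\int_0^T x\,d\log A_s\le C\,\mathbb E\log D_T.\qquad∎$$

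**Proposition 2.4.** *For small $\varepsilon$, $\mathbb P(\operatorname{dist}(\eta,\xi)\le\varepsilon)\le C/\log(1/\varepsilon)$, where distance is measured in $\mathbb D$.*

*Proof.* We may work on $\{f=1\}$. A shortest segment between the curves is at distance at least $\frac12$ from one of the arcs $(x_4x_1)$, $(x_2x_3)$. The half-turn exchanges these arcs, exchanges the curves and preserves $f$. So it suffices to treat $(x_4x_1)$.

When $\xi$ reaches the segment, the segment separates $(x_4x_1)$ from $(x_2x_3)$ and the right side of $\xi$. Thus $\mathcal D_s(1,A)\ge c\log(1/\varepsilon)$ at that time. Apply Lemmas 2.1 and 2.3. ∎

## 3 Contacts

In this section we count the small discs that can influence $f$. Fix $K=\{|z|\le R\}$ with $R<1$; constants may depend on $R$. For small $\varepsilon$, let $L=\log(1/\varepsilon)$, $B_y=\overline{B(y,2\varepsilon)}$, and
$$S=\{y\in\varepsilon\mathbb Z^2\cap K:\ \eta\text{ and }\xi\text{ both meet }B_y\}.$$
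By locality, and because each curve determines $f$,
$$\mathbf 1_{y\in S}\ \text{ and }\ f\,\mathbf 1_{y\notin S}\ \text{ are functions of the field outside }B_y. \tag{6}$$

**Proposition 3.1.** *For small $\varepsilon$:*

1. *$\mathbb E[\,|S|\mid\eta\,]\le C$.*
2. *$\mathbb P(y\in S)\le C\varepsilon^{1/2}$ for each $y$.*
3. *$\mathbb E|S|^2\le CL$.*
4. *There is a random nonnegative $v_S\in\mathcal H$ with $v_S\ge1$ on $\bigcup_{y\in S}B_y$ and $\mathbb E\|v_S\|^2\le C/L^2$.*

*Proof.* By symmetry, work under $\mathbb P_\eta$ on $\{f=1\}$. All bounds will be uniform in $\eta$. Use the coordinate $\Phi(w)=\psi(e^w)$ on $\Sigma=\mathbb R\times(0,\pi)$, in which $\eta$ corresponds to $[0,\log A]$.

For an interval $I\subset\mathbb R$ with $|I|\le1$, let $Q_I=\{w\in\Sigma:\operatorname{dist}(w,I)\le C_0|I|\}$, where $C_0$ is a large constant. For $|J|\le|I|$, Lemma 2.2 gives
$$\mathbb P_\eta(\xi\text{ hits }Q_I)\le C|I|,\qquad \mathbb P_\eta(\xi\text{ hits }Q_I\text{ and }Q_J)\le C|I||J|\Big(1+\frac1{|I|+\operatorname{dist}(I,J)}\Big). \tag{7}$$

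*A family of intervals.* Consider only those $y$ for which $\eta$ meets $B_y$. Let $F_y=\{u\in\mathbb R:|\Phi(u)-y|\le M\varepsilon\}$, with $M$ a large constant. These subsets of $[0,\log A]$ have bounded overlap. A vertical crosscut of $\Sigma$ starting in some $F_y$ has an image of length at least $(1-R)/2$. Since $\int_\Sigma|\Phi'|^2\le\pi$, the Cauchy–Schwarz inequality gives $\sum_y|F_y|\le C$.

Let $\mathcal I_y$ consist of the maximal dyadic intervals $I$ with $|I|\le1$ and $|I\cap F_y|\ge c_0|I|$, where $c_0$ is small. Let $\mathcal I$ be the union of these families, counted with multiplicity. Then, for any interval $J$,
$$\sum_{I\in\mathcal I_y}|I|\le C|F_y|,\qquad \sum_{I\in\mathcal I}|I|\le C,\qquad\sum_{I\in\mathcal I,\ I\subset J}|I|\le C|J|. \tag{8}$$

Suppose $|\Phi(w)-y|\le3\varepsilon$. By Beurling's estimate, $F_y$ has harmonic measure at least $\frac12$ from $w$. So $\operatorname{Im}w\le\pi/2$, and the part of $F_y$ within distance $C\operatorname{Im}w$ of $w$ has length at least $c\operatorname{Im}w$. Subdivide this range into dyadic intervals of length comparable to $\operatorname{Im}w$. With $c_0,C_0$ suitably fixed, we obtain
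$$w\in Q_I\ \text{ for some }I\in\mathcal I_y\text{ with }|I|\ge\tfrac18\operatorname{Im}w. \tag{9}$$
By (7) and (8), $\mathbb P_\eta(y\in S)\le C|F_y|$. This proves 1.

*Proof of 2.* The harmonic measure of $F_y$ has flux $|F_y|/\pi$ through the top of $\Sigma$, that is, through the arc $(x_3x_4)$. By Beurling's estimate and the maximum principle, this harmonic function is at most $C\varepsilon^{1/2}(1-|z|)$ for $|z|\ge(1+R)/2$. Hence $|F_y|\le C\varepsilon^{1/2}$.

*Proof of 3.* Let $\delta=\varepsilon^6$. Call $w$ bad if $\operatorname{Im}w<\delta$ and $|\Phi(w)-\Phi(\operatorname{Re}w+i\delta)|>\varepsilon$. If $w$ is bad, then by Koebe distortion the interval of radius $\operatorname{Im}w$ around $\operatorname{Re}w$ lies in
$$\mathcal B=\Big\{u:\int_0^\delta|\Phi'(u+ib)|\,db>c\varepsilon\Big\}.$$
By Cauchy–Schwarz, $|\mathcal B|\le C\delta/\varepsilon^2=C\varepsilon^4$. Apply (7) to the maximal dyadic intervals in $\mathcal B$: the curve visits a bad point with probability $O(\varepsilon^4)$. As $|S|\le C\varepsilon^{-2}$, this event contributes $O(1)$ to $\mathbb E|S|^2$.

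Otherwise, for $y\in S$, take a visited point $w$ with $\Phi(w)\in B_y$. Apply (9) to $\operatorname{Re}w+i\max(\operatorname{Im}w,\delta)$. This shows that $|S|$ is at most the number of $I\in\mathcal I$ with $|I|\ge\delta/8$ and $Q_I$ visited. Sum the two-point bound in (7) over $|J|\le|I|$, grouping the $J$ by dyadic distance from $I$. By (8), the second moment is at most
$$C\sum_{I\in\mathcal I,\ |I|\ge\delta/8}|I|\big(1+\log(1/|I|)\big)\le CL.$$

*Proof of 4.* Construct the families $\mathcal I'_{y'}$ in the same way at scale $\varepsilon'=\sqrt\varepsilon$. To each $y\in S$ associate $y'\in\varepsilon'\mathbb Z^2\cap K$ with $|y-y'|\le\sqrt2\,\varepsilon'$. Let $S'$ be the set of these points. We show that $\mathbb E_\eta|S'|\le C/L$.

Take a visited point $w$ with $\Phi(w)\in B_y$. Move vertically upwards from $w$ to the first point $w'$ with $|\Phi(w')-\Phi(w)|=\varepsilon'$. Since $\Phi(w)$ is within $4\varepsilon$ of $\eta$, the hyperbolic distance from $w$ to $w'$ is at least $cL$. Also $\operatorname{Im}w'\le\pi/2$. Therefore $\operatorname{Im}w\le\varepsilon^c\operatorname{Im}w'$.

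By (9) at scale $\varepsilon'$, there is $I\in\mathcal I'_{y'}$ with $w\in Q_I$ and $\operatorname{Im}w\le8\varepsilon^c|I|$. Moreover $w$ is within $C\operatorname{Im}w$ of $F_y\subset[0,\infty)$. So the curve comes within $C\varepsilon^c|I|$ of a point $u_0\ge0$ with $\operatorname{dist}(u_0,I)\le C_1|I|$. Put
$$u=\max(0,\min I-C_1|I|),\qquad v=\max I+(C_1+1)|I|.$$
At the first such approach, the segment from the tip to $u_0$ shows that $\mathcal D_s(e^u,e^v)\ge cL$. For each $I$, this has probability at most $C|I|/L$ by Lemma 2.1. Summing with (8) gives $\mathbb E_\eta|S'|\le C/L$.

For $y'\in S'$, take the logarithmic cutoff equal to $1$ on $B(y',2\varepsilon')$ and to $0$ outside $B(y',(1-R)/2)$. Its squared norm is $O(1/L)$. The maximum of these functions is the required $v_S$. ∎

## 4 Perturbations of the field

We now draw $\eta$ in one field and the dual path in another.

### 4.1 Densities

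Fix $\eta$ with $f=1$. Let $h$ be harmonic in $\Omega$ and vanish on $\partial\Omega\setminus\eta$. Let $\tau_r$ be the first time the dual path is within distance $r$ of $\eta$. By locality, the field $\phi|_\Omega+h$ has a dual path up to each $\tau_r$. Denote its law by $\mathbb Q_h$.

Let $\Omega_s=\Omega\setminus\xi[0,s]$. Define $h_s$ by subtracting from $h$ the bounded harmonic function in $\Omega_s$ equal to $h$ on $\xi[0,s]$ and to $0$ on $\partial\Omega$.

**Lemma 4.1.** *Up to $\tau_r$, the density of $\mathbb Q_h$ with respect to $\mathbb P_\eta$ is $\exp(\int\beta\,dB-\frac12\int\beta^2ds)$, where $-\beta_s$ is the inward normal derivative of $h_s\circ\psi\circ g_s^{-1}$ at $W_s$.*

*Proof.* Multiply $h$ by a smooth cutoff that vanishes near $\eta$ and equals $1$ at distance at least $r/2$ from it. This gives $v\in H^1_0(\Omega)$, and we may shift by $v$ instead of $h$. Conditioning the Cameron–Martin density on $\xi[0,s]$ yields the exponential martingale of the conditional mean of $\langle\phi,v\rangle$; compare [5, Section 6.1].

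By (a), this conditional mean has differential $-\big(\int P_s\cdot(-\Delta v)\big)dB_s$, where $P_s$ is the Poisson kernel at the tip. The integral is the normal derivative at the tip of the Green potential of $-\Delta v$ in $\Omega_s$. Near the tip, that potential equals $h_s$. ∎

### 4.2 Monotonicity

The next lemma is a variant of monotonicity in the angle [13] and, for $\kappa=4$, in the boundary data [14].

**Lemma 4.2.** *If $u\in C_c^\infty(\mathbb D)$ and $u\ge0$, then $f(\phi+u)\ge f(\phi)$ almost surely.*

*Proof.* Condition on $\eta(\phi)$, with $f(\phi)=1$. Let $h$ be the harmonic extension of $u|_{\partial\Omega}$. Since $u-h\in H^1_0(\Omega)$, the shifts by $u$ and by $h$ have equivalent laws in $\Omega$.

Here $h_s\ge0$, so $\beta\le0$. Fix $v>A$. By (3), $\ell^v$ remains a nonnegative local supermartingale under $\mathbb Q_h$. The arc $\psi([v,\infty))$ is at positive distance from $\eta$. So by (5), $\tau_r<\infty$ forces $\ell^v$ to reach a level that tends to infinity as $r\to0$. Thus $\mathbb Q_h(\tau_r<\infty)\to0$. The dual path of $\phi+u$ therefore avoids $\eta$, and must end at $x_4$. ∎

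### 4.3 Noise

Let $\zeta$ be an independent copy of $\phi$, and put
$$\phi^t=e^{-t}\phi+\sqrt{1-e^{-2t}}\,\zeta,\qquad \nu(t)=\mathbb P\big(f(\phi)\ne f(\phi^t)\big).$$

**Proposition 4.3.** $\nu(t)\le Ct^{1/3}$.

*Proof.* Take $t$ small, $n=t^{-1/3}$ and $r=e^{-n}$. Condition on $\eta=\eta(\phi)$, with $f(\phi)=1$. Let $H$ and $\tilde H$ be the harmonic parts of $\phi$ and $\zeta$ in $\Omega$; the first is determined by $\eta$. Given also $\tilde H$, the dual path of $\phi^t$ has law $\mathbb Q_h$, with
$$h=(e^{-t}-1)H+\sqrt{1-e^{-2t}}\,\tilde H.$$
Write $|\cdot|_2$ for the $L^2$ norm with respect to $\tilde H$ alone.

*The size of $h$.* If $z\in\Omega$ and $\operatorname{dist}(z,\eta)\ge r/8$, the conformal radii of $\mathbb D$ and $\Omega$ at $z$ have ratio at most $C/r$. Hence $|\tilde H(z)|_2^2\le Cn$. The exponential supermartingales associated with (a) also give
$$\mathbb E\big[e^{|H(z)|};\ f=1,\ z\in\Omega,\ \operatorname{dist}(z,\eta)\ge r/8\big]\le Cr^{-1/2}.$$
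The function $e^{|H|}$, extended by $1$ outside $\mathbb D$, is subharmonic away from $\eta$. Integrate in $z$, and apply Markov's inequality and the mean value inequality. Except for a set of $\eta$ of probability at most $r$, we get $|H|\le Cn$ at distance at least $r/4$ from $\eta$. For the remaining $\eta$, at such points,
$$|h(z)|_2\le b:=C\sqrt{tn}.$$

*The size of $\beta$.* Fix a dual path up to a time $s\le\tau_r$. Let $\omega_s$ be the harmonic measure of $\eta$ in $\Omega_s$. Take $z\in\Omega$ with $\operatorname{dist}(z,\eta)=r/2$, and set $\rho=\min(1,(1-|z|)/r)$.

The function $|h|_2$ is subharmonic and vanishes on the circle, so $|h(z)|_2\le Cb\rho$. Brownian motion from $z$ reaches $\xi[0,s]$ before the circle with probability at most $C\rho$. Therefore $|h_s(z)|_2\le Cb\rho$.

On the other hand $\omega_s(z)\ge c\rho$. Indeed, let $z'$ be a nearest point of $\eta$. The set $\mathbb D\cap B(z',r)$ avoids $\xi[0,s]$. With probability at least $c\rho$, Brownian motion from $z$ reaches distance $cr$ from the boundary of this set before leaving it. From there, two independent Brownian paths together separate $z'$ from $\partial B(z',r)$ in $\overline{\mathbb D}$ with probability at least $c$. One of them then hits $\eta$, so each does with probability at least $c/2$.

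By the maximum principle, $|h_s|_2\le Cb\,\omega_s$ at all points farther than $r/2$ from $\eta$. The normal derivative of $\omega_s$ at the tip is $q^A/(\pi Y)$. Thus
$$|\beta_s|_2^2\,ds\le C\,tn\,d[\ell^A]_s.$$

*Comparison of the laws.* Let $\mathbb P'$ be the reference law under which the dual path has law $\mathbb P_\eta$ and is independent of $\tilde H$. Let $\sigma$ be the minimum of $\tau_r$ and the time at which $\int\beta^2ds$ reaches $1$. By Jensen's inequality and (4),
$$\mathbb E'\int_0^\sigma\beta^2ds\le\mathbb E_\eta\min\big(1,Ctn[\ell^A]_\infty\big)\le C\sqrt{tn}\,\log A.$$
Let $\mathcal E$ be the density at time $\sigma$. Then
$$\mathbb E'(1-\sqrt{\mathcal E})^2=2\,\mathbb E'(1-\sqrt{\mathcal E})\le-\mathbb E'\log\mathcal E=\tfrac12\mathbb E'\int_0^\sigma\beta^2ds.$$
Since $\mathcal E\le2+2(1-\sqrt{\mathcal E})^2$, we obtain
$$\mathbb E'[\mathcal E;\sigma<\infty]\le2\,\mathbb P_\eta(\tau_r<\infty)+C\sqrt{tn}\,\log A.$$
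If $\sigma=\infty$ for the dual path of $\phi^t$, then $f(\phi^t)=1$. Averaging over $\eta$ with Lemma 2.3 and Proposition 2.4 gives
$$\nu(t)\le C\big(r+1/n+\sqrt{tn}\big)\le Ct^{1/3}.\qquad∎$$

## 5 The noise exponent

Let $T_t$ be the Ornstein–Uhlenbeck semigroup and $\mathsf D$ the Malliavin derivative. By Lemma 4.2 and separability, almost surely
$$\langle \mathsf DT_tf,u\rangle\ge0\quad\text{for all nonnegative }u\in\mathcal H. \tag{10}$$
We have $\mathbb E\langle \mathsf DT_tf,u\rangle=e^{-t}\,\mathbb E[f\langle\phi,u\rangle]$. As $f$ is not constant, (10) shows that this cannot vanish for all smooth $u\ge0$. Fix $u\in C_c^\infty(\mathbb D)$ with $0\le u\le1$ and
$$4a:=\mathbb E[f\langle\phi,u\rangle]>0.$$

From now on, $K$ is a fixed disc containing the support of $u$ in its interior. A partition of unity gives $u=\sum_yu_y$, where $u_y\ge0$ is supported in $B_y$ and $\|u_y\|\le C$. We omit terms with $u_y=0$.

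The Gaussian variable $G_y=\langle\phi,u_y\rangle$ is independent of the field outside $B_y$. By (6) and Proposition 3.1(1), there is a constant $M_0$ such that
$$4a=\sum_y\mathbb E[fG_y;\,y\in S],\qquad \sum_y\mathbb E\big[|G_y|;\ y\in S,\ |G_y|>M_0\big]\le a. \tag{11}$$

**Theorem 5.1.** *Let $\kappa\in(0,4]$. For $0<t\le1$ and $k\ge1$,*
$$\nu(t)\asymp t^{1/3},\qquad\sum_{j\ge k}\|f_j\|_2^2\asymp k^{-1/3}.$$

*Proof.* Let $g=T_tf$. From $\nu(t)=2\sum_j(1-e^{-jt})\|f_j\|_2^2$ we get
$$\|f-g\|_2^2\le\nu(t),\qquad \mathbb E\|\mathsf Dg\|^2\le\nu(t)/t.$$
Split $f=(f-g)+g$ in (11). By Proposition 3.1(3), the first part contributes at most
$$a+M_0\,\mathbb E\big[|f-g|\,|S|\big]\le a+C\sqrt{L\nu(t)}.$$
For the second part, use Gaussian integration by parts, then (10) and $\sum_{y\in S}u_y\le v_S$:
$$\sum_y\mathbb E[gG_y;\,y\in S]=\mathbb E\Big\langle\mathsf Dg,\sum_{y\in S}u_y\Big\rangle\le\mathbb E\langle\mathsf Dg,v_S\rangle\le\frac CL\sqrt{\frac{\nu(t)}t}.$$
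Choose $\varepsilon$ so that $L=c/\nu(t)$, with $c$ small. This is allowed for small $t$, since $\nu(t)\to0$. We obtain $a\le C\nu(t)^{3/2}t^{-1/2}$. Together with Proposition 4.3 and the monotonicity of $\nu$, this proves the first assertion.

Let $\Theta(k)=\sum_{j\ge k}\|f_j\|_2^2$. Then $\Theta(k)\le C\nu(1/k)\le Ck^{-1/3}$, and so $\sum_{j<k}j\|f_j\|_2^2\le Ck^{2/3}$. For $0<\theta<1$,
$$c(\theta/k)^{1/3}\le\nu(\theta/k)\le2\Theta(k)+C\theta k^{-1/3}.$$
A small fixed $\theta$ gives the lower bound on $\Theta(k)$. ∎

## 6 Reconstruction from linear measurements

A random variable *depends on $N$ measurements* if it is a measurable function of $\langle\phi,v_1\rangle,\dots,\langle\phi,v_N\rangle$ for some deterministic $v_i\in\mathcal H$. This covers Fourier coefficients, circle averages and lattice projections. No smoothness is required of the $v_i$.

### 6.1 Upper bound

Let $\mu_j\asymp j$ be the Dirichlet eigenvalues of $-\Delta$ in $\mathbb D$. Let $\mathcal F_N$ be generated by the first $N$ coefficients of $\phi$ in the eigenbasis.

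**Proposition 6.1.** *For $N\ge2$, $\mathbb E\operatorname{Var}(f\mid\mathcal F_N)\le C/\log N$.*

*Proof.* We use a finite range decomposition based on the wave equation, as in [1]. Let
$$F(x)=\int_{-1}^1(1-|s|)\cos(sx)\,ds=\frac{\sin^2(x/2)}{(x/2)^2}.$$
Let $\phi'$ be a free field whose $j$-th coefficient has correlation $F(\varepsilon\sqrt{\mu_j})$ with that of $\phi$, these Gaussian pairs being independent. The cross-covariance of $\phi,\phi'$ differs from the covariance of $\phi$ by a multiple of $(1-F(\varepsilon\sqrt{-\Delta}))(-\Delta)^{-1}$. This operator is an integral of the operators $\cos(r\sqrt{-\Delta})$ over $r\le\varepsilon$. By finite propagation speed, it has range at most $\varepsilon$. Consequently $(\phi|_U,\phi'|_V)$ and $(\phi|_U,\phi|_V)$ have the same law whenever $\operatorname{dist}(U,V)>\varepsilon$.

For a union $Z$ of closed squares of the $\varepsilon$-grid, consider two events:

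- $\eta$ ends at $x_2$, and the squares it meets form $Z$;
- $\xi$ ends at $x_4$, and stays farther than $3\varepsilon$ from $Z$.

By locality they depend on sets at distance more than $\varepsilon$. Their joint probability is therefore unchanged if the second is evaluated in $\phi'$. Summing over $Z$ and using Proposition 2.4,
$$\mathbb P\big(f(\phi)=f(\phi')=1\big)\ge\mathbb P\big(f=1,\ \operatorname{dist}(\eta,\xi)>5\varepsilon\big)\ge\tfrac12-C/L.$$

Take $\varepsilon=C/\sqrt N$, so that $F(\varepsilon\sqrt{\mu_j})\le\frac12$ for $j>N$. Expanding $f$ in Hermite polynomials gives $\mathbb E\operatorname{Var}(f\mid\mathcal F_N)\le\mathbb P(f(\phi)\ne f(\phi'))\le C/L$. ∎

### 6.2 Lower bound

We prove a weighted bound, which will also allow a change of boundary data. Fix a disc $K^+\Subset\mathbb D$ containing $K$ in its interior.

**Proposition 6.2.** *There are $c,M,N_0$ with the following property. Let $N\ge N_0$ and $\varepsilon=N^{-8}$. Let $\hat f\in\{0,1\}$ depend on $N$ measurements, and let $w\in\mathcal H$ be harmonic in $K^+$. Then*
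$$\mathbb E\big[\,|S|\,;\ \hat f\ne f,\ |\langle\phi,w\rangle|\le M\|w\|\,\big]\ge c.$$

*Proof.* Let $\mathcal W=\{|\langle\phi,w\rangle|\le(M-1)\|w\|\}$. For a large constant $M$, we have $\mathbb E[f\langle\phi,u\rangle;\mathcal W]\ge3a$.

Let $\phi_y$ be obtained from $\phi$ by resampling its coordinate along $e_y=u_y/\|u_y\|$. This leaves $\langle\phi,w\rangle$ unchanged, because $w\perp u_y$. Put
$$\Delta_y=\big(f(\phi)-f(\phi_y)\big)\mathbf 1_{\mathcal W}.$$
By (6), $\Delta_y\neq0$ implies $y\in S(\phi)\cap S(\phi_y)$. Since $G_y$ is independent of $\phi_y$, we have $\sum_y\mathbb E[\Delta_yG_y]\ge3a$. The truncation in (11) then gives
$$\sum_y\mathbb E\Delta_y^2\ge2a/M_0. \tag{12}$$

Let $t=1/N$, and form $\phi^t$ and $\phi_y^t$ with the same noise $\zeta$. Let $\Pi$ be the projection onto the span of the measurements. The $e_y$ split into a bounded number of orthonormal families, so $\sum_y\|\Pi e_y\|^2\le CN$. Also $T_t\hat f$ is a $t^{-1/2}$-Lipschitz function of $\Pi\phi$. The old and new coordinates along $e_y$ are independent of $\{y\in S\}$. Hence
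$$\sum_y\Big|\mathbb E\big[\Delta_y\big(\hat f(\phi^t)-\hat f(\phi^t_y)\big)\big]\Big|\le Ct^{-1/2}\sum_y\mathbb P(y\in S)\,\|\Pi e_y\|\le CN\varepsilon^{1/4},$$
by Cauchy–Schwarz and Proposition 3.1(1),(2). This tends to $0$. Comparing with (12),
$$\sum_y\mathbb P\Big(\Delta_y\ne0,\ \ \hat f(\phi^t)-\hat f(\phi_y^t)\ne f(\phi)-f(\phi_y)\Big)\ge c. \tag{13}$$

Remove from (13) the events $f(\phi^t)\ne f(\phi)$ and $f(\phi^t_y)\ne f(\phi_y)$. Their total contribution is at most
$$2\,\mathbb E\big[|S|;\,f(\phi^t)\neq f(\phi)\big]\le C\sqrt{L\nu(t)},$$
which tends to $0$ by Proposition 4.3. Remove also the event $\sqrt{2t}\,|\langle\zeta,w\rangle|>\|w\|$. It is independent of $S$, so its contribution tends to $0$ too.

On what remains, $f(\phi^t)\ne f(\phi^t_y)$, so $y\in S(\phi^t)\cap S(\phi^t_y)$. Both fields have pairing with $w$ at most $M\|w\|$ in absolute value, and $\hat f\ne f$ at one of them. Each has the law of $\phi$, and the proposition follows. ∎

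**Theorem 6.3.** *Let $\kappa\in(0,4]$. For $N\ge2$,*
$$\inf\big\{\mathbb P(\hat f\ne f):\ \hat f\text{ depends on }N\text{ measurements}\big\}\asymp\frac1{\log N}.$$
*The first $N$ Laplace eigenmodes achieve this order.*

*Proof.* Rounding $\mathbb E[f\mid\mathcal F_N]$ gives an error probability at most $2\,\mathbb E\operatorname{Var}(f\mid\mathcal F_N)$, so Proposition 6.1 gives the upper bound. For large $N$, Proposition 6.2 with $w=0$ gives
$$c^2\le\mathbb E|S|^2\cdot\mathbb P(\hat f\neq f)\le C\log N\cdot\mathbb P(\hat f\ne f).$$
Small $N$ follows, since the infimum decreases with $N$. ∎

### 6.3 Chordal SLE

Let now $\kappa>0$ be arbitrary, and couple chordal SLE$_\kappa$ in $\mathbb D$ with $\phi$ as in [5]. Define $\gamma$ to be:

- the trace, if $\kappa\le4$;
- the left boundary of the trace, if $4<\kappa<8$;
- the boundary arc in $\mathbb D$ of the hull at the hitting time of a fixed third boundary point, if $\kappa\ge8$.

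In each case $\gamma$ is a flow line of $\pm\phi$ with piecewise constant data and parameter $\min(\kappa,16/\kappa)$, possibly stopped at a boundary hit. For $\kappa>4$ this is duality; see [5, Section 7.3] and [13, Theorem 1.4]. We use the crossing problem with this parameter. Let $d$ be the uniform distance between curves modulo reparametrization.

**Theorem 6.4.** *For every $\kappa>0$ there are $c,\delta>0$ such that every curve $\hat\gamma$ depending on $N\ge2$ measurements satisfies*
$$\mathbb P\big(d(\gamma,\hat\gamma)>\delta\big)\ge c/\log N.$$

*Proof.* We may take $N$ large. Stop $\gamma$ at a time $\tau$ at which, with positive probability, its tip is in $\mathbb D$. On this event, condition on $\gamma[0,\tau]$ and on the field outside the remaining domain.

Uniformize that domain by $\mathbb D$ so that $x_1$ corresponds to the tip, and $x_2,x_4$ correspond to distinct points $z_2,z_4$ of $\partial\mathbb D\setminus\gamma[0,\tau]$. The field becomes $\phi+m'$, where $\phi$ now denotes a new zero boundary field. The curve $\hat\gamma$ depends on at most $N$ measurements of this field. The harmonic function $m-m'$ vanishes on an arc around $x_1$.

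The curve $\eta$ meets the circle only at its ends. So we can choose $\rho>0$ and a relatively open set $U\supset K^+\cup\{x_1\}$ such that:

- $\overline U$ meets the circle only in a small part of that arc;
- the discs $B(z_2,4\rho)$, $B(z_4,4\rho)$ are disjoint and avoid $\gamma[0,\tau]$;
- the following event $\mathcal G$ has probability as close to $1$ as we wish.

On $\mathcal G$, the image of $\eta$ stopped on leaving $U$ ends in $B(z_2,\rho)$ and avoids $B(z_4,4\rho)$ if $f=1$, and does the same with $z_2,z_4$ exchanged if $f=0$. The event $\mathcal G$ depends only on $\eta$. By Proposition 3.1(1), we can thus make $\mathbb E[|S|;\mathcal G^c]$ less than half the constant in Proposition 6.2, uniformly in $N$.

Take $w\in\mathcal H$ equal to $m-m'$ on $U$. By locality, the continuation of $\gamma$ for the field $\phi+w$ is the image of $\eta(\phi)$, until that curve leaves $U$.

Let $\hat f(\phi)$ be the indicator that $\hat\gamma(\phi+w)$ meets $B(z_2,2\rho)$ before $B(z_4,2\rho)$. It depends on $N$ measurements. On $\mathcal G\cap\{\hat f\ne f\}$, the curves $\gamma(\phi+w)$ and $\hat\gamma(\phi+w)$ are at distance at least $\rho$. By Proposition 6.2, Cauchy–Schwarz and Proposition 3.1(3),
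$$\mathbb P\big(\mathcal G,\ \hat f\ne f,\ |\langle\phi,w\rangle|\le M\|w\|\big)\ge c/\log N.$$
The Cameron–Martin formula therefore gives, under our conditioning,
$$\mathbb P\big(d(\gamma,\hat\gamma)\ge\rho\big)\ge c\,e^{-M\|w\|-\|w\|^2/2}\big/\log N.$$
The quantities $\rho$ and $\|w\|$ depend only on $\gamma[0,\tau]$. For small $\delta$, the event $\{\rho>\delta,\ \|w\|<1/\delta\}$ has positive probability. Averaging over it proves the theorem. ∎

## 7 Some consequences

### 7.1 Approximation schemes

The projection of the field onto piecewise linear functions on a grid of mesh $\varepsilon$ in a bounded domain consists of $O(\varepsilon^{-2})$ measurements. Theorem 6.4 gives the following, with $d$ computed after mapping the domain to $\mathbb D$.

**Corollary 7.1.** *Any curve $\gamma_\varepsilon$ computed from this projection satisfies $\mathbb E\,d(\gamma,\gamma_\varepsilon)\ge c/\log(1/\varepsilon)$.*

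This applies to the contour lines of [15] and to the approximate flow lines of [13]. It concerns curves built from the same field, and does not restrict rates of convergence in law.

### 7.2 Regularity of the solution map

**Corollary 7.2.** *The function $f$ belongs to the Gaussian Sobolev space $\mathbb D^{s,2}$ if and only if $s<1/3$. The event $\{f=1\}$ has infinite Gaussian perimeter.*

*Proof.* By Theorem 5.1 and summation by parts, $\sum_jj^s\|f_j\|_2^2$ converges exactly when $s<1/3$. Finite perimeter would imply $\nu(t)=O(\sqrt t)$ by Ledoux's inequality [12], contradicting Theorem 5.1. ∎

### 7.3 The stochastic heat equation

Let $(\varphi_t)$ be the stationary solution of the additive stochastic heat equation with invariant law that of $\phi$. Its coefficients in the eigenbasis are independent Ornstein–Uhlenbeck processes with rates $\mu_j$.

**Corollary 7.3.** *As $t\to0$, $\ \mathbb P\big(f(\varphi_0)\ne f(\varphi_t)\big)\asymp1/\log(1/t)$.*

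*Proof.* In terms of the Hermite coefficients $c_\alpha$ of $f$, the probability equals
$$2\sum_\alpha\Big(1-e^{-t\sum_j\alpha_j\mu_j}\Big)c_\alpha^2.$$
With $N\asymp1/t$, it is at least $c\,\mathbb E\operatorname{Var}(f\mid\mathcal F_N)$. With $N\asymp t^{-1/2}$, it is at most $2\,\mathbb E\operatorname{Var}(f\mid\mathcal F_N)+\nu(t\mu_N)$. Apply Theorem 6.3 and Propositions 6.1 and 4.3. ∎
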